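\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spl}{\rightsquigarrow}

\title[Seshadri constants on IHS manifolds]{Newton-Okounkov bodies and Seshadri constants on irreducible holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

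\begin{document}

\begin{abstract}
Let $(X,L)$ be a very general polarised irreducible holomorphic symplectic manifold of dimension $2n$, with $b_2(X)\geq 5$. We prove that the Seshadri constant of $L$ at $r$ very general points is exactly $(c_X/r)^{1/2n}\sqrt{q_X(L)}$ for all $r\geq r_0(n)$. Here $q_X$ is the Beauville-Bogomolov-Fujiki form, $c_X$ is the Fujiki constant, and $r_0(n)$ is independent of the deformation type and of the degree and divisibility of $L$. The proof rests on an exact computation of classical Newton-Okounkov bodies along Lagrangian fibrations: in the absence of walls they are products of two simplices, whose sizes are the sides of Denisi's polygon.
\end{abstract}

\maketitle

\noindent\textbf{Conventions.} We work over $\CC$. A very general point is one outside a countable union of proper closed subvarieties. Convex bodies are compact and have non-empty interior.

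\section{Introduction}

Let $L$ be an ample line bundle on a smooth projective variety $Y$ of dimension $N\geq2$. Blow up $r$ very general points, with exceptional divisors $F_1,\dots,F_r$. The local positivity of $L$ is measured by the Seshadri constant
\[
\eps(L;r):=\sup\{t\geq 0\;|\;L-t(F_1+\dots+F_r)\text{ is nef}\}\leq (L^N/r)^{1/N}.
\]
We call $\eps(L;r)$ \emph{maximal} if equality holds. Nagata's conjecture predicted maximality on $\PP^2$ for $r\geq 9$. It was recently proved by OpenAI, who also showed that on any $(Y,L)$ maximality holds once $r$ is large enough \cite{OAsurf,OAhigh}. Ito \cite{Ito26} has recast the latter proof in terms of the Newton-Okounkov bodies of \cite{KK,LM}, with the explicit range
\begin{equation}\label{known}
r\geq (2m_0)^N L^N\qquad (m_0L\text{ very ample},\ Y\not\cong\PP^N).
\end{equation}

Now let $X$ be a projective irreducible holomorphic symplectic (IHS) manifold of dimension $2n$. We write $q_X$ for its primitive integral Beauville-Bogomolov-Fujiki (BBF) form and $c_X$ for its Fujiki constant, so that
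\begin{equation}\label{fujiki}
\int_X\alpha^{2n}=c_X\,q_X(\alpha)^n\qquad\text{for all }\alpha\in H^2(X,\CC).
\end{equation}
To a big divisor $D$ and a prime divisor $E$, Denisi \cite{Den} attaches the polygon
\[
\Delta^{\mathrm{num}}_E(D)=\{(t,y)\;|\;0\leq t\leq\mu_E(D),\ 0\leq y\leq q_X(P(D-tE),E)\},
\]
where $P(-)$ is the positive part of the divisorial Zariski decomposition and $\mu_E(D)$ is the largest $t$ for which $D-tE$ is pseudo-effective. Its area is $q_X(P(D))/2$. He points out that the classical $2n$-dimensional bodies are hard to compute, and proposes to use the polygons to study finer positivity properties.

Our main result says that the area of the polygon determines the Seshadri constants exactly, for a number of points which does not grow with the degree.

\begin{maintheorem}\label{thm:1}
For every $n\geq1$ there is an integer $r_0(n)$ with the following property. Let $(X,L)$ be a very general member of any component of the moduli space of polarised IHS manifolds of dimension $2n$ with $b_2\geq5$. Then
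\[
\eps(L;r)=\Big(\frac{c_X}{r}\Big)^{1/2n}\sqrt{q_X(L)}\qquad\text{for all }r\geq r_0(n).
\]
\end{maintheorem}

Each deformation type contributes infinitely many components, on which the bound (\ref{known}) grows at least like $q_X(L)^n$. This growth is unavoidable for special members (Example \ref{ex:special}). To remove it we need Newton-Okounkov bodies of size about $\sqrt{q_X(L)}$ in every direction, and we obtain them from Lagrangian fibrations.

For $a_1,\dots,a_N>0$, the \emph{right simplex} with \emph{intercepts} $a_i$ is
\[
S(a_1,\dots,a_N):=\Big\{x\in\RR_{\geq0}^N\;\Big|\;\sum x_i/a_i\leq1\Big\},\qquad\text{and}\quad \Sigma_N:=S(1,\dots,1).
\]
Let $\pi\colon X\to\PP^n$ be a Lagrangian fibration and $E$ the preimage of a general hyperplane. Let $e>0$ generate the ideal $q_X(E,H^2(X,\ZZ))$, and set
\[
c'_X:=2^nc_X\binom{2n}{n}^{-1},\qquad S_E:=S\Big(\frac1{3e},\dots,\frac1{3e},(3e)^{n-1}c'_X\Big)\subset\RR^n .
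\]

\begin{maintheorem}\label{thm:2}
There is an admissible flag $Y_\bullet$ on $X$ with the following property. Let $D$ be a big $\QQ$-divisor such that $D-\mu_E(D)E$ is nef. Then $\Delta_E^{\mathrm{num}}(D)$ is the rectangle $[0,\mu]\times[0,h]$, where $h=q_X(D,E)$ and $\mu=q_X(D)/2h$, and the classical Newton-Okounkov body of $D$ is
\[
\Delta_{Y_\bullet}(D)=\mu\Sigma_n\times hS_E .
\]
\end{maintheorem}

We say that $X$ \emph{has no walls} if its nef cone is the closure of the positive cone in $N^1(X)_{\RR}$. In this case the nef and pseudo-effective cones agree, so Theorem \ref{thm:2} applies to every big $\QQ$-divisor. The sides of the rectangle then control the Seshadri constants, with no generality assumption on $X$.

\begin{maintheorem}\label{thm:3}
There is a constant $\kappa=\kappa(n)>0$ with the following property. Let $L$ be an ample divisor satisfying the hypothesis of Theorem \ref{thm:2}, with rectangle $[0,\mu]\times[0,h]$, and put $w=(L^{2n}/r)^{1/2n}$. If $w\leq\kappa\min\{\mu,h/3e\}$, then $\eps(L;r)=w$. If $w>(c'_X)^{1/n}h$, then $\eps(L;r)<w$.
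\end{maintheorem}

To deduce Theorem \ref{thm:1}, we show that every component of large degree contains a manifold with no walls on which both sides of the rectangle have size about $\sqrt{q_X(L)}$.

Let us compare with earlier work. Rollenske \cite{Rol} and Cao \cite{Cao} obtain maximality, already at one point, on very general K3 surfaces of degree at most $8$. The symplectic counterpart of Theorem \ref{thm:1} is due to Entov and Verbitsky \cite{EV}. It uses non-algebraic deformations, and does not give nefness on projective members. Kamenova and Verbitsky \cite{KVround} find manifolds with no walls and two isotropic classes in a given deformation type. We have to find them in each polarised component, with control on the degree of the fibration.

For a single simplex we use OpenAI's argument, which we reproduce in Lemma \ref{lem:node}. The new difficulty in Theorem \ref{thm:3} is that $\mu/h$ has unbounded denominator, so that (\ref{known}) applied to the toric variety of $\mu\Sigma_n\times hS_E$ gives no uniform bound. We overcome it by means of semistable vector bundles on curves and an arithmetic dissection of the simplex.

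\begin{rmk}
We do not determine $\eps(L;r)$ for $r<r_0(n)$, nor do we prove Theorem \ref{thm:1} for every $X$ of Picard number one. Theorem \ref{thm:1} relies on the recent preprints quoted in Theorem \ref{thm:syz} and Theorem \ref{thm:moduli}(3). Theorems \ref{thm:2} and \ref{thm:3} do not.
\end{rmk}

\section*{Organisation of the paper}
\begin{enumerate}
\item Section 2 states the results that we quote.
\item Section 3 contains the proof of Theorem \ref{thm:2}.
\item Section 4 sets up degenerations of linear series to unions of convex bodies.
\item Section 5 solves the interpolation problem for products of simplices, and proves Theorem \ref{thm:3}.
\item Section 6 constructs the specialisations, and proves Theorem \ref{thm:1}.
\item Section 7 is devoted to examples.
\end{enumerate}

\section{Preliminaries}

\subsection{Lagrangian fibrations and moduli}

\begin{thm}\label{thm:syz}
Let $F$ be a primitive nef class with $q_X(F)=0$ on a projective IHS manifold $X$ of dimension $2n$. Then $F=\pi^*\OO(1)$ for a Lagrangian fibration $\pi\colon X\to\PP^n$.
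\end{thm}

Indeed, a multiple of $F$ defines a Lagrangian fibration by \cite[Theorem 1.2]{EM} or \cite{OAsyz}. Its base is $\PP^n$ by \cite{OAbase}, and $\pi^*\OO(1)$ is primitive by \cite{KVprim}.

\begin{thm}\label{thm:moduli}
Fix a deformation type of IHS manifolds with $b_2\geq5$.
\begin{enumerate}
\item There is $K>0$ such that a projective $X$ of this type has no walls whenever $\mathrm{Pic}(X)$ contains no class $\delta$ with $-K\leq q_X(\delta)<0$.
\item Let $(X,L)$ be a polarised manifold of this type, and $\Gamma\subset H^2(X,\ZZ)$ a primitive sublattice of signature $(1,1)$ containing $L$ and no class $\delta$ as in \textup{(1)}. Then the component of the moduli space containing $(X,L)$ has a member $(X_0,L_0)$ with $(\mathrm{Pic}(X_0),L_0)\cong(\Gamma,L)$.
\item In each dimension there are finitely many deformation types with $b_2\geq5$.
\end{enumerate}
\end{thm}

Item (1) follows from \cite[Theorem 6.2]{AV15} and \cite[Theorem 3.17]{AV20}, and item (3) is \cite[Corollary 1.3]{EM}. Item (2) is a standard consequence of the surjectivity of the period map \cite[Theorem 8.1]{Huy}. The period domain of $\Gamma^\perp$ has dimension $b_2-4\geq1$ and is stable under conjugation, so it meets both components of the period domain of $L^\perp$. Take a very general point of it in the component containing the period of $X$. It is the period of a marked deformation $X_0$ of $X$ with Picard lattice $\Gamma$, on which $L$ lies in the positive cone, hence is ample by (1). Finally, the marked deformations of $X$ on which $L$ is ample form a connected set \cite[Section 7]{Mar}.

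\subsection{Seshadri constants}
We use two standard facts (cf.\ \cite[Section 5.1]{Laz}). First, if an $m$-dimensional subvariety $Z$ passes through one of the points, then $\eps(L;r)^m\leq L^m\cdot Z$. Second, ampleness is open in families. Hence, if $\eps(L;r)$ is maximal on one member of a smooth polarised family over an irreducible base, it is maximal on the very general member.

\subsection{Complete intersection flags}
For a convex body $P\subset\RR^N$ we write $\vol(P)$ for $N!$ times its Euclidean volume. Thus $\vol\,S(a_1,\dots,a_N)=\prod a_i$, and $\vol(P\times P')=\binom{a+b}{a}\vol(P)\vol(P')$ for $P\subset\RR^a$, $P'\subset\RR^b$. With this normalisation, $\vol(\Delta_{Y_\bullet}(D))=\vol(D)$ for a big divisor $D$ \cite[Theorem A]{LM}. We index flags by codimension.

\begin{lem}[cf.\ \cite{AKL}]\label{lem:flag}
Let $H$ be very ample on a normal projective variety $Y$ of dimension $N$. Let $\nu$ be the valuation of the flag given by $N-1$ general members of $|H|$ and a general point of their intersection. If $s$ is a non-zero section of a line bundle numerically equivalent to $\lambda H$, with $\lambda>0$, then $\nu(s)\in\lambda S(1,\dots,1,H^N)$.
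\end{lem}
\begin{proof}
After $N-1$ divisions and restrictions, $s$ gives a non-zero section of a line bundle of degree $(\lambda-\nu_1-\dots-\nu_{N-1})H^N$ on a curve. This degree bounds $\nu_N$.
\end{proof}

\section{Newton-Okounkov bodies along Lagrangian fibrations}

We keep the notation of Theorem \ref{thm:2}. Let $A$ be a general fibre of $\pi$. It is an abelian variety of class $E^n$. Since $q_X(E)=0$, the coefficient of $t^n$ in (\ref{fujiki}), applied to $\alpha+tE$, gives
\begin{equation}\label{fibre}
\int_A\alpha^n=c'_X\,q_X(\alpha,E)^n .
\end{equation}

\begin{lem}[cf.\ \cite{Mat}]\label{lem:theta}
There is an ample divisor $\Theta$ on $A$, with $\Theta^n=c'_Xe^n$, such that $\alpha|_A=\frac1e\,q_X(\alpha,E)[\Theta]$ for every $\alpha\in H^2(X,\RR)$.
\end{lem}
\begin{proof}
We claim that $E^\perp$ restricts to zero on $A$. For $n=1$ this is (\ref{fibre}). Let $n\geq2$. The symplectic form and its conjugate vanish on $A$. If $\alpha\in E^\perp$ is real of type $(1,1)$ and $\omega$ is K\"ahler, (\ref{fibre}) gives $\int_A\alpha\,\omega^{n-1}=\int_A\alpha^2\omega^{n-2}=0$. So $\alpha|_A=0$ by the Hodge-Riemann relations, proving the claim.

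Choose an integral class $\gamma$ with $q_X(\gamma,E)=e$. The formula holds with $[\Theta]=\gamma|_A$. Applying it to an ample $\alpha$ shows that this integral class is ample.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
For $i\leq n$, let $Y_i$ be the preimage of the member of codimension $i$ of a general linear flag in $\PP^n$. It is smooth by Bertini's theorem and connected, and $Y_n=A$. We complete the flag inside $A$ as in Lemma \ref{lem:flag}, using the very ample divisor $3\Theta$.

We may assume that $D$ is integral. Put $\mu=\mu_E(D)$ and $G=D-\mu E$. The class $G$ is nef and not big, so $q_X(G)=0$. Hence $q_X(G,E)=h$ and $q_X(D)=2\mu h$, which is positive because $D$ is nef and big. For $0\leq t\leq\mu$ the class $D-tE$ is nef, and its pairing with $E$ is $h$. This proves the statement about the polygon.

Let $s\in H^0(X,kD)$ be non-zero, with valuation $(\nu_1,\dots,\nu_{2n})$, and put $j=\nu_1+\dots+\nu_n$. Then $(kD-jE)|_{Y_{n-1}}$ is effective, so
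\[
0\leq G^n\cdot(kD-jE)\cdot E^{n-1}=k\,G^{n+1}E^{n-1}+(k\mu-j)\,G^nE^n .
\]
By (\ref{fujiki}) we have $(xG+yE)^{2n}=c_X(2hxy)^n$, so $G^{n+1}E^{n-1}=0$ and $G^nE^n>0$. Therefore $j\leq k\mu$.

The last $n$ entries of $\nu(s)$ are the valuation of a section of $(kD-jE)|_A\equiv(kh/e)\Theta$. By Lemma \ref{lem:flag} they form a point of $khS_E$. Thus $\Delta_{Y_\bullet}(D)\subset\mu\Sigma_n\times hS_E$. The two convex bodies are equal, because
\[
\vol(\mu\Sigma_n\times hS_E)=\binom{2n}{n}\mu^nh^nc'_X=c_X(2\mu h)^n=\vol(D).\qedhere
\]
\end{proof}

\section{Splitting linear series}

\subsection{Perfect series}
A \emph{series} on an $N$-dimensional variety $Y$ is a sequence $W=(W_k)_{k\geq1}$ of spaces of sections of line bundles, such that $\dim W_k=\vol(W)k^N/N!+o(k^N)$ for some number $\vol(W)>0$. An ample line bundle $L$ defines the series $H^0(Y,kL)$. A convex body $P\subset\RR^N$ defines the series on $(\CC^*)^N$ spanned by the monomials $z^\alpha$, $\alpha\in kP\cap\ZZ^N$. We denote these series by $L$ and $P$. If $T$ is a convex body, $W\times T$ is the series $(W_k\otimes T_k)$ on the product variety. We allow $T=\RR^0$.

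\begin{defn}
Let $r\geq1$ and $w=(\vol(W)/r)^{1/N}$. The series $W$ is \emph{$r$-perfect} if, at very general points $x_1,\dots,x_r$, the Taylor map
\[
W_k\longrightarrow\bigoplus_{i=1}^r\OO_{x_i}/\mathfrak m_{x_i}^{\lceil kw\rceil}
\]
has rank $\vol(W)k^N/N!+o(k^N)$.
\end{defn}

Equivalently, the kernel, or the cokernel, has dimension $o(k^N)$. The rank at very general points is the maximal rank. So we may bound it below using any distinct smooth points, depending on $k$, and any analytic coordinates and trivialisations. Changing $o(k^N)$ rows or columns is harmless. Hence perfectness of a convex body is invariant under real translations, dilations and $\mathrm{GL}_N(\ZZ)$. Clearly $w\Sigma_N$ is $1$-perfect.

\begin{lem}\label{lem:sesh}
Let $L$ be ample on a smooth projective variety of dimension $N\geq2$. If $L$ is $r$-perfect, then $\eps(L;r)$ is maximal.
\end{lem}
\begin{proof}
Let $\widetilde Y$ be the blow-up of the $x_i$ and $F=\sum F_i$. Suppose that $(L-wF)\cdot C<0$ for an irreducible curve $C$. Then $C$ meets $F$, say at $y\in F_1$. There are $0<w'<w$ and $\delta>0$ such that $(kL-jF)\cdot C\leq-\delta k$ for $kw'\leq j\leq kw$.

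Choose $H$ ample with $T_{\widetilde Y}\otimes H$ globally generated. If a non-zero section of $kL-jF$ has multiplicity $m$ along $C$, a suitable $m$-th derivative of it is a non-zero section of $(kL-jF+mH)|_C$. Hence $m\geq\delta k/(H\cdot C)$.

So, if a section of $kL$ vanishes to order $j$ at all the $x_i$, its Taylor part of degree $j$ at $x_1$ is a form vanishing to order at least $\delta k/(H\cdot C)$ at $y\in\PP^{N-1}$. Such forms have codimension at least $ck^{N-1}$, with $c>0$ fixed. Summing over $j$, the cokernel of the Taylor map has dimension at least a positive multiple of $k^N$, a contradiction.
\end{proof}

\subsection{Degenerations}

\begin{defn}
Let $Q_1,\dots,Q_s\subset\RR^N$ be convex bodies with $\sum\vol(Q_j)=\vol(W)$. We say that $W$ \emph{splits} into the $Q_j$, and write $W\spl Q_1+\dots+Q_s$, if the following holds. For every convex body $T$ and all positive integers $r_j$ proportional to $\vol(Q_j)$, if each $Q_j\times T$ is $r_j$-perfect, then $W\times T$ is $(\sum r_j)$-perfect.
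\end{defn}

The sum is formal. Splittings can be composed, and multiplied by a fixed convex body. Splittings of convex bodies can also be dilated. In the next lemma, (a) is Dumnicki's cutting method \cite{Dum}, (b) is the degeneration used in \cite{Ito13}, and (c) is a version of (b) with several points (cf.\ \cite{Tru}).

\begin{lem}\label{lem:deg}
\textup{(a)} If a hyperplane cuts $P$ into convex bodies $P_1,P_2$, then $P\spl P_1+P_2$.

\textup{(b)} Fix analytic coordinates at a smooth point of $Y$ and a monomial order, and let $\nu(f)$ be the least exponent in the expansion of $f$. If $\nu(W_k\setminus0)\subset kQ$ for all $k$, and $\vol(Q)=\vol(W)$, then $W\spl Q$.

\textup{(c)} Fix analytic coordinates at distinct smooth points $p_1,\dots,p_s$, and right simplices $Q_j$ with $\sum\vol(Q_j)=\vol(W)$. Suppose that the $f\in W_k$ having, for each $j$, no exponent in $kQ_j$ at $p_j$ form a space of dimension $o(k^N)$. Then $W\spl Q_1+\dots+Q_s$.
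\end{lem}
\begin{proof}
In each case we fix $k$, move the points with a parameter $t\to0^+$, and use that the rank of a matrix can only drop in the limit. The variables of $T$ are left untouched, so we omit them. Note that the number $w$ is the same for all the series involved.

(a) Let $P_1=P\cap\{\ell\cdot\alpha\leq c\}$. Put $r_1$ points at $(t^{\ell_1}x_1,\dots,t^{\ell_N}x_N)$, for fixed general points $x$, and keep $r_2$ general points fixed. After rescaling the rows, the column of $z^\alpha$ carries the factor $t^{\ell\cdot\alpha-kc}$ at the first group of points, and $1$ at the second. Discard the $O(k^{N-1})$ columns with $\ell\cdot\alpha=kc$, and divide each other column by the larger factor. The limit is block diagonal, and its blocks are the Taylor matrices of $P_1$ and $P_2$, up to the discarded columns.

(b) Choose a basis $(f_\alpha)$ of $W_k$ with distinct least terms $z^\alpha$. By Dickson's lemma there is a positive weight vector $\ell$ for which each $z^\alpha$ is the unique term of least weight in $f_\alpha$. Then $t^{-\ell\cdot\alpha}f_\alpha(t^{\ell_1}z_1,\dots,t^{\ell_N}z_N)\to z^\alpha$ locally uniformly. By the equality of volumes, these limits are all but $o(k^N)$ of the monomials of $kQ$.

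(c) If $Q_j=S(a_1,\dots,a_N)$, give the coordinate $z_i$ at $p_j$ the weight $1/a_i$. Truncating the expansions at weight $k$ defines a map $\varphi\colon W_k\to\bigoplus_j(Q_j)_k$, whose cokernel has dimension $o(k^N)$. The target is graded by weight. Choose $\mathrm{rank}(\varphi)$ elements of $W_k$ whose images have linearly independent parts of least weight. Let $f$ be one of them, with least weight $m$. Substitute $t^{1/a_i}z_i$ for $z_i$ at every $p_j$, and divide by $t^m$. The resulting $s$-tuple of functions converges to the part of weight $m$ of $\varphi(f)$. These limits span a subspace of codimension $o(k^N)$ in $\bigoplus_j(Q_j)_k$. We conclude by placing $r_j$ general points in the rescaled chart at $p_j$.
\end{proof}

The \emph{compression} of $P$ along $x_i$ is obtained by sliding every chord of $P$ parallel to the $x_i$-axis until its lower endpoint lies on $x_i=0$.

\begin{cor}\label{cor:moves}
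\begin{enumerate}
\item A convex body splits into any of its compressions.
\item $S(a_1,\dots,a_{N-1},\sum_j\beta_j)\spl\sum_jS(a_1,\dots,a_{N-1},\beta_j)$.
\item An $r$-perfect series splits into $r$ copies of $w\Sigma_N$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $z=(z',z_N)$. For (1), take $i=N$ and translate $P$ into the positive orthant. Apply (b) at $(0,\dots,0,1)$, with the lexicographic order. The coefficient of a monomial in $z'$ is a power of $z_N$ times a polynomial whose degree is at most the length of the corresponding chord of $kP$. This length bounds its order at $z_N=1$.

For (2), apply (c) at distinct points of the $z_N$-axis. The coefficient of $z'^\alpha$ has degree at most $m\sum\beta_j$, where $m=k-\sum\alpha_i/a_i$. If it vanishes to order greater than $m\beta_j$ at the $j$-th point for all $j$, it is zero. Item (3) is (c) at very general points.
\end{proof}

\subsection{A single simplex}
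The next lemma and its proof are due to OpenAI \cite{OAsurf,OAhigh}, building on \cite{CFKLRS}. See \cite[Proposition 8.1]{Ito26}, which has a better constant. We include the argument because we need the conclusion as a splitting.

\begin{lem}\label{lem:node}
If $0<u\leq\frac14\min a_i$, then $S(a_1,\dots,a_N)\spl S(u,\dots,u,u^{1-N}\prod a_i)$.
\end{lem}
\begin{proof}
It suffices to replace two intercepts $A,B\geq4u$ by $u$ and $AB/u$, and to iterate. Assume first that $N=2$. Put $c=\min\{A/2,B/3\}$ and $l=AB/c=\max\{3A,2B\}$. As $AB/u\geq l+c$, we can write $AB/u=mc+b$, with $m\in\ZZ$, $mc\geq l$ and $0<b\leq c$. Put $a=l-b>0$.

Give $x,y$ the degrees $1/A,1/B$. The cubic $g=x^2+xy+y^3$ has degree $1/c$, and is parametrised by $x=-\tau^2(\tau+1)$, $y=-\tau(\tau+1)$. Choose coordinates $\xi,\eta$ at its node with $g=\xi\eta$. Order the monomials $\xi^i\eta^j$ by the weight $i/a+j/b$, and then by $i$.

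A polynomial $f$ of degree $\delta$, not divisible by $g$, restricts to a non-zero polynomial in $\tau$ of degree at most $\delta l$. So its orders $o_1,o_2$ along the two branches satisfy $o_1+o_2\leq\delta(a+b)$. Hence $\min\{o_1/a,o_2/b\}\leq\delta$, and $\nu(f)\in\delta S(a,b)$. Since $\nu(g)=(1,1)$, every non-zero polynomial of degree at most $\delta$ has valuation in $\delta Q$, where
\[
Q=\mathrm{conv}\{(0,0),(a,0),(c,c),(0,b)\}.
\]
We have $\vol(Q)=c(a+b)=AB$, so $S(A,B)\spl Q$ by Lemma \ref{lem:deg}(b).

Apply $(i,j)\mapsto(i-j,j)$ and compress vertically. This gives the triangle with vertices $(-b,0),(a,0),(0,c)$. The map $(i,j)\mapsto(i+mj,j)$ turns it into a triangle of horizontal width $mc+b=AB/u$. A vertical and then a horizontal compression give $S(AB/u,u)$.

For $N>2$, compare first the exponents of the other variables lexicographically, and then use the order above. The planar slices of the simplex are dilates of $S(A,B)$ about the origin. Every step commutes with these dilations, so the same steps apply to all slices at once.
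\end{proof}

\begin{cor}\label{cor:simplex}
The simplex $S(a_1,\dots,a_N)$ is $r$-perfect whenever $(\prod a_i/r)^{1/N}\leq\frac14\min a_i$. A rational polytope is $r$-perfect for all large $r$.
\end{cor}
\begin{proof}
Lemma \ref{lem:node} leads to $S(w,\dots,w,rw)$, which splits into $r$ copies of $w\Sigma_N$. A dilate of a rational polytope is the series of a very ample divisor on a normal toric variety. It splits into a right simplex by Lemmas \ref{lem:flag} and \ref{lem:deg}(b).
\end{proof}

\section{Products of simplices}

In this section we extend Corollary \ref{cor:simplex} to products of two right simplices with arbitrary real intercepts. A triangulation handles the multiples of a binomial coefficient. It cannot handle every $r$: by Monsky's theorem \cite{Mon}, even a rectangle has no dissection into an odd number of triangles of equal area. The next lemma gets around this. Its proof uses the classical passage from weighted flags to vector bundles on a ramified cover, as in \cite{FW}.

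\begin{lem}\label{lem:scroll}
Let $a\geq1$ and $s\geq a+1$ be integers, $0<\lambda<1/(a+1)$, and $\beta=(a+1)\lambda/s$. Then $\Sigma_a\times[0,\lambda]$ splits into $s$ copies of $S(1,\dots,1,\beta)$.
\end{lem}
\begin{proof}
Let $V=\CC^{a+1}$. We view the series on $\PP^a\times\mathbf A^1$. It consists of the forms of degree $k$ on $V$ whose coefficients are polynomials in $t$ of degree at most $k\lambda$. Choose distinct $t_1,\dots,t_s\in\CC$, and vectors $v_1,\dots,v_s\in V$, any $a+1$ of which are independent. For each $i$, take linear coordinates $y_0,\dots,y_a$ with $v_i=(1,0,\dots,0)$. At $p_i=([v_i],t_i)$ we use the coordinates $y_1/y_0,\dots,y_a/y_0$ and $\tau=t-t_i$.

The volumes agree. By Lemma \ref{lem:deg}(c), it suffices to show that an element $f$ of the series is zero if, at every $p_i$, all its monomials $y_0^{k-|\alpha|}y^\alpha\tau^j$ satisfy
\begin{equation}\label{weight}
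j>\beta(k-|\alpha|).
\end{equation}
For a given $f$ these are finitely many strict inequalities. So we may increase $\lambda$ slightly, and assume that $\lambda$ and $\beta$ are rational.

Let $g\colon C\to\PP^1$ be a Galois cover, of degree $\delta$, such that all the divisors $\beta g^*t_i$ are integral. Consider the vector bundle
\[
\mathcal E=V\otimes\OO_C+\sum_i v_i\otimes\OO_C(\beta g^*t_i)\subset V\otimes\CC(C).
\]
Its degree is $s\beta\delta$, so its slope is $\lambda\delta$.

We claim that $\mathcal E$ is semistable. Otherwise its maximal destabilising subbundle $\mathcal E'$ has rank $m\leq a$, and is Galois invariant. Hence $\mathcal E'\cap(V\otimes\OO_C)=g^*U$ for a subbundle $U\subset V\otimes\OO_{\PP^1}$. A local section of $\mathcal E'$ can have a pole over $t_i$ only if $v_i$ lies in the fibre $U_{t_i}$. Therefore
\[
\deg\mathcal E'/\delta\leq\deg U+\beta\cdot\#\{i\;|\;v_i\in U_{t_i}\}.
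\]
If $\deg U=0$, then $U$ is constant and contains at most $m$ of the $v_i$, so the right side is at most $\beta m\leq\lambda m$. If $\deg U<0$, it is at most $-1+s\beta<0$. In neither case does $\mathcal E'$ destabilise, and the claim follows.

Symmetric powers of semistable bundles on $C$ are semistable \cite[Section 6.4]{Laz}. Hence
\[
\mathcal F=\mathrm{Sym}^k\mathcal E^\vee\otimes g^*\OO_{\PP^1}(\lfloor k\lambda\rfloor\cdot\infty)
\]
is semistable of slope at most $0$. Over $t_i$, a local basis of $\mathcal E^\vee$ is $\tau^\beta y_0,y_1,\dots,y_a$. So (\ref{weight}) says that $f$ is a section of $\mathcal F$ vanishing at the points over $t_i$. If $f\neq0$, it generates a line subbundle of positive degree, which is impossible.
\end{proof}

Call a family of convex bodies \emph{$m$-regular} if there is $t_0$ such that every member is $mt$-perfect for all integers $t\geq t_0$. If every member of a family splits into $s$ bodies of equal volume, which up to dilation belong to one $m$-regular family, then the first family is $sm$-regular. By Corollary \ref{cor:simplex}, the right simplices in $\RR^N$ with intercepts in a compact subset of $\RR_{>0}$ form a $1$-regular family.

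\begin{prop}\label{prop:compact}
Let $a\geq1$, $b\geq0$, and let $J\subset\RR_{>0}$ be compact. The products $S\times S'$ of right simplices $S\subset\RR^a$, $S'\subset\RR^b$ with intercepts in $J$ form a $1$-regular family.
\end{prop}
\begin{proof}
We argue by induction on $b$, for all $a$ and $J$ at once. The case $b=0$ was just noted. Let $b\geq1$, $N=a+b$ and $B=\binom Na$. For a compact set $I\subset\RR_{>0}$, let $\mathcal P(I)$ be the family $\{\Sigma_a\times\lambda\Sigma_b\}_{\lambda\in I}$.

\smallskip
\emph{Step 1: $\mathcal P(I)$ is $B$-regular.} Taking partial sums of the coordinates in each factor, the body becomes
\[
0\leq\xi_1\leq\dots\leq\xi_a\leq1,\qquad0\leq\eta_1/\lambda\leq\dots\leq\eta_b/\lambda\leq1 .
\]
The hyperplanes $\xi_i=\eta_j/\lambda$ cut it into $B$ simplices of equal volume. After reordering the coordinates, each has the form $\{0\leq z_1/c_1\leq\dots\leq z_N/c_N\leq1\}$, with $c_i\in\{1,\lambda\}$. Compressing along $z_N,z_{N-1},\dots,z_2$, in this order, gives $S(c_1,\dots,c_N)$.

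\smallskip
\emph{Step 2: for every positive multiple $M$ of $B$, the family $\mathcal P(I)$ is $m$-regular for some $m\equiv1\pmod M$.}

Suppose that $b=1$. Choose $s\equiv1\pmod M$ with $s>(a+1)\max\{1,\max I\}$. Cut the body into $s$ equal slabs, and split each slab into $s$ simplices by Lemma \ref{lem:scroll}. We can take $m=s^2$.

Suppose that $b\geq2$. Cut $(M+1)\Sigma_b$ by the hyperplane $x_b=1$, and cut the lower part by $bx_1+x_2+\dots+x_{b-1}=1$. We get three rational polytopes: a translate $R_1$ of $M\Sigma_b$, the prism $Z=S(1/b,1,\dots,1)\times[0,1]$, and a remainder $R_2$. Their volumes are
\[
\vol(Z)=1,\qquad v_1=M^b,\qquad v_2=(M+1)^b-M^b-1 .
\]
The point of this dissection is that $B$ divides both $v_1$ and $v_2$.

Put $\lambda'=\lambda/(M+1)$. Choose $p\equiv1\pmod M$ so large that $R_1$, $R_2$, $S(1/b,1,\dots,1)$ and all the $\Sigma_a\times[0,\lambda']$ are $p$-perfect. This is possible by Corollary \ref{cor:simplex} and the case $b=1$ of the proposition. We now use Corollary \ref{cor:moves}(3). The body $\Sigma_a\times\lambda'R_i$ splits into $p$ copies of $\Sigma_a\times\lambda'(v_i/p)^{1/b}\Sigma_b$, so these bodies form a $pB$-regular family by Step 1. The body
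\[
\Sigma_a\times\lambda'Z\cong(\Sigma_a\times[0,\lambda'])\times\lambda'S(1/b,1,\dots,1)
\]
splits into $p^2$ copies of $\rho\Sigma_{a+1}\times\rho'\Sigma_{b-1}$, with $\rho,\rho'$ in a compact subset of $\RR_{>0}$. So these bodies form a $p^2$-regular family, by induction.

Hence, for $t$ large, the three pieces of $\Sigma_a\times\lambda\Sigma_b$ are perfect for $v_1p^2t$, $v_2p^2t$ and $p^2t$ points respectively. These numbers are proportional to the volumes, so we can take $m=(M+1)^bp^2$.

\smallskip
\emph{Step 3: conclusion.} For $\theta\in[1/3,2/3]$, let $S'_\theta$ be obtained from $S'$ by multiplying its last intercept by $\theta$. Choose a multiple $p$ of $B$ so large that all the $S$ and $S'_\theta$ are $p$-perfect and $(p+1)$-perfect. Splitting both factors into $p$ simplices and using Step 1, we see that the family of all $S\times S'_\theta$ is $m_1$-regular, with $m_1=p^2B$. Splitting both into $p+1$ simplices and using Step 2 with $M=p$, we see that it is $m_2$-regular, for some $m_2\equiv1\pmod p$.

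The integers $m_1,m_2$ are coprime. So every large $r$ is a sum $r_1+r_2$, with $m_i\mid r_i$ and $\theta:=r_1/r\in[1/3,2/3]$. By Corollary \ref{cor:moves}(2),
\[
S\times S'\spl S\times S'_\theta+S\times S'_{1-\theta},
\]
and therefore $S\times S'$ is $r$-perfect.
\end{proof}

\begin{prop}\label{prop:product}
For $a,b\geq1$ there is $\kappa>0$ with the following property. A product $S\times S'\subset\RR^a\times\RR^b$ of right simplices is $r$-perfect whenever $w=(\vol(S\times S')/r)^{1/(a+b)}$ is at most $\kappa$ times the smallest intercept.
\end{prop}
\begin{proof}
Keep $N$ and $B$ as above. By Proposition \ref{prop:compact} there is $r_1\geq1$ such that all products with intercepts in $[1,4]$ are perfect for any number of points at least $r_1$. Put $\kappa=\frac14r_1^{-1/N}$. Dilate so that the smallest intercept is $4$, and hence $w^N\leq1/r_1$. By Lemma \ref{lem:node}, the product splits into $S(1,\dots,1,x)\times S(1,\dots,1,y)$, with $x,y\geq1$ and $Bxy=rw^N$.

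A number which is at least $1$ and is an integral multiple of some $\eta\in(0,1]$ is a sum of integral multiples of $\eta$ lying in $[1,4]$. Since $x/r=w^N/(By)\leq1$, we can write $x=\sum_i x_i$, with $x_i\in[1,4]$ and $Bx_iy/w^N\in\ZZ$. In the same way, for each $i$ we write $y=\sum_jy_{ij}$, with $y_{ij}\in[1,4]$ and $r_{ij}:=Bx_iy_{ij}/w^N\in\ZZ$. By Corollary \ref{cor:moves}(2), the product splits into the bodies $S(1,\dots,1,x_i)\times S(1,\dots,1,y_{ij})$. Each is $r_{ij}$-perfect because $r_{ij}\geq r_1$, and $\sum r_{ij}=r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
By Theorem \ref{thm:2} and Lemma \ref{lem:deg}(b), applied with coordinates adapted to the flag and the lexicographic order, we have $L\spl\mu\Sigma_n\times hS_E$. The last intercept of $S_E$ is $3^{n-1}\Theta^n/e\geq1/e$, so all intercepts of the product are at least $\min\{\mu,h/3e\}$. The first statement now follows from Proposition \ref{prop:product} and Lemma \ref{lem:sesh}. For the second, the fibre $A$ through one of the points gives $\eps(L;r)^n\leq L^n\cdot A=c'_Xh^n$, by (\ref{fibre}).
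\end{proof}

On a fixed manifold with no walls, this determines the threshold for maximality up to a constant factor, for all polarisations at once.

\begin{cor}\label{cor:sharp}
Let $X$ be a projective IHS manifold with no walls and with a non-zero isotropic divisor class. For $L$ ample, let $h(L)$ be the minimum of $q_X(L,F)$ over the non-zero nef isotropic $F\in\mathrm{Pic}(X)$, and put $\tau(L)=(q_X(L)/h(L)^2)^n$. There are $C_1,C_2>0$, depending only on $X$, such that $\eps(L;r)$ is maximal for $r\geq C_1\tau(L)$, and is not maximal for $r<C_2\tau(L)$.
\end{cor}
\begin{proof}
Consider the hyperbolic space of rays in the positive cone. By reduction theory, modulo isometries of $\mathrm{Pic}(X)$ it is covered by a compact set and finitely many horoballs centred at rational isotropic rays. Hence $h(L)^2\leq Cq_X(L)$, with $C$ independent of $L$. A class computing $h=h(L)$ is primitive, so it is the class $E$ of a Lagrangian fibration by Theorem \ref{thm:syz}. Then $\mu=q_X(L)/2h\geq h/2C$, and $e$ divides the discriminant of $H^2(X,\ZZ)$. Since $(w/h)^{2n}=c_X\tau(L)/r$, Theorem \ref{thm:3} gives the result.
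\end{proof}

\section{Specialising polarised manifolds}

The arithmetic input for Theorem \ref{thm:1} is the following.

\begin{prop}\label{prop:lattice}
Let $(\Lambda,q)$ be an integral lattice of signature $(3,b-3)$, with $b\geq5$, and let $K$ be a positive integer. There is $d_0$ such that, for every primitive $v\in\Lambda$ with $d=q(v)\geq d_0$, there is a primitive $f\in\Lambda$ with the following properties:
\begin{enumerate}
\item $q(f)=0$ and $\sqrt d\leq q(v,f)\leq2\sqrt d$;
\item the lattice $\Gamma=\Lambda\cap(\QQ v+\QQ f)$ contains no $\delta$ with $-K\leq q(\delta)<0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove the following claim. There are positive integers $M,I$, depending only on $\Lambda$, and a residue class modulo $M$, depending on $v$, such that for every $m>0$ in this class the equations
\begin{equation}\label{eq:f}
q(f)=0,\qquad q(v,f)=m
\end{equation}
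have a primitive solution $f\in\Lambda$ with $I\Gamma\subset\ZZ v+\ZZ f$. Write $\Lambda_p=\Lambda\otimes\ZZ_p$, and call $p$ bad if it divides $2\,\mathrm{disc}(\Lambda)$, and good otherwise.

Let $p$ be good. As $b\geq5$, the space $\Lambda/p\Lambda$ contains two orthogonal hyperbolic pairs $(x_1,y_1)$, $(x_2,y_2)$. By Witt's theorem we can choose them so that $v\equiv x_1+\frac d2y_1$. Then $my_1+x_2$ solves (\ref{eq:f}) modulo $p$, and is independent of $v$. The two equations have independent differentials there. So, for any $m$, Hensel's lemma gives a solution $f_p\in\Lambda_p$ which is independent of $v$ modulo $p$.

Let $p$ be bad, and let $v_0\in\Lambda_p$ be primitive. As $b\geq5$, isotropic vectors span $\Lambda\otimes\QQ_p$. Choose a primitive isotropic $f_0\in\Lambda_p$ which is not proportional to $v_0$. The map
\[
(v,f)\mapsto(v,q(f),q(v,f))
\]
is a submersion at $(v_0,f_0)$, hence open near this point. So, for all $(v,m)$ close to $(v_0,q(v_0,f_0))$, there is a primitive solution $f_p\in\Lambda_p$ such that $v\wedge f_p$ and $v_0\wedge f_0$ are divisible by the same power of $p$. This power is the index of $\ZZ_pv+\ZZ_pf_p$ in its saturation. The primitive vectors of $\Lambda_p$ form a compact set, so finitely many $v_0$ suffice. The Chinese remainder theorem now gives $M$, $I$ and the residue class, as far as local solutions are concerned.

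To globalise, note that $u_p=df_p-mv$ lies in $(v^\perp\cap\Lambda)\otimes\ZZ_p$ and satisfies $q(u_p)=-m^2d$, for every $p$. The lattice $v^\perp\cap\Lambda$ is indefinite of rank at least $4$. By strong approximation \cite[Chapter 9, Theorem 1.5]{Cas}, it contains a vector $u$ with $q(u)=-m^2d$, arbitrarily close to $u_p$ for all $p$ dividing $2dm\,\mathrm{disc}(\Lambda)$. Then $f=(u+mv)/d$ lies in $\Lambda$, solves (\ref{eq:f}), and inherits the properties of $f_p$ at these primes. At the other primes the Gram determinant $-m^2$ of $v,f$ is a unit, so $v,f$ span a saturated sublattice. This proves the claim.

It remains to choose $m$. Put $K'=I^2K$, and assume that $d>K'$. Suppose that $\delta\in\Gamma$ violates (2), and write $I\delta=xf+yv$. Then $I^2q(\delta)=yj$, where $j=2xm+yd$. Hence
\begin{equation}\label{bad}
m\mid yd-j\qquad\text{for some integers }y,j\text{ with }0<|y|,|j|\leq K'.
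\end{equation}
There are at most $4K'^2$ integers $yd-j$. They are non-zero, and at most $2K'd$ in absolute value.

Consider the first $R=8K'^2+1$ members of the residue class which are at least $\sqrt d$. For $d$ large they lie in $[\sqrt d,2\sqrt d]$. Any two have greatest common divisor at most $RM$. So any three have least common multiple at least $d^{3/2}/(RM)^3$, which exceeds $2K'd$ for $d$ large. Thus each $yd-j$ is divisible by at most two of these $R$ numbers. One of them therefore fails (\ref{bad}), and we take it as $m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
By Theorem \ref{thm:moduli}(3) we may fix the deformation type. Let $\Lambda$ be its BBF lattice, $\mathfrak d=|\mathrm{disc}(\Lambda)|$, and $K$ an integer as in Theorem \ref{thm:moduli}(1). The statement is homogeneous in $L$, so we may assume that $L$ is primitive. Put $d=q_X(L)$. By semicontinuity, it suffices to find in each component one member for which $\eps(L;r)$ is maximal for all $r\geq r_0$.

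Suppose that $d\geq d_0$, and apply Proposition \ref{prop:lattice} to the class of $L$. By Theorem \ref{thm:moduli}, the component has a member $(X_0,L_0)$ with Picard lattice $\Gamma$ and with no walls. The class $f$ is primitive and isotropic, and pairs positively with $L_0$, so it is nef. By Theorem \ref{thm:syz}, it is the class $E$ of a Lagrangian fibration $X_0\to\PP^n$. As $f$ is primitive, $e$ divides $\mathfrak d$. The sides of the rectangle $\Delta^{\mathrm{num}}_E(L_0)$ satisfy
\[
h\geq\sqrt d,\qquad\mu=\frac d{2h}\geq\frac{\sqrt d}4,
\]
while $w=(c_X/r)^{1/2n}\sqrt d$. By Theorem \ref{thm:3}, $\eps(L_0;r)$ is maximal as soon as
\[
r\geq c_X\,(4\mathfrak d/\kappa)^{2n},
\]
and this bound does not depend on $d$.

By the Koll\'ar-Matsusaka theorem, only finitely many components have $d<d_0$. We choose a member of each and apply (\ref{known}) to it. The largest of the bounds obtained is the required $r_0$.
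\end{proof}

\section{Examples}

We begin with the two known infinite series.

\begin{ex}
Let $n\geq2$. We have $c_X=(2n-1)!!$ for the type K3$^{[n]}$, and $c_X=(n+1)(2n-1)!!$ for the type $\mathrm{Kum}_n$. For instance, a very general polarised fourfold of type K3$^{[2]}$, of any degree and divisibility, satisfies
\[
\eps(L;r)=\sqrt[4]{3\,q_X(L)^2/r}\qquad\text{for all }r\geq r_0(2).
\]
In both series, if $r\geq r_0(n)$ is a prime not dividing $L^{2n}$, then $\eps(L;r)$ is an algebraic number of degree exactly $2n$, by Eisenstein's criterion.
\end{ex}

Next we make the specialisation and the classical body explicit.

\begin{ex}\label{ex:explicit}
The K3$^{[2]}$ lattice contains two orthogonal hyperbolic planes, with standard bases $(x_1,y_1)$ and $(x_2,y_2)$. For positive integers $k,m$, put $L=x_1+ky_1$ and $E=my_1+x_2$. Let $X$ have Picard lattice $\ZZ L+\ZZ E$, with $L$ in the positive cone. Then
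\[
q_X(L)=2k,\qquad q_X(L,E)=m,\qquad q_X(aE+bL)=2b(am+bk).
\]
Walls come from classes of square $-2$, or of square $-10$ and divisibility $2$ \cite{Mong}. Every primitive class of $\mathrm{Pic}(X)$ has divisibility $1$, and there is a class of square $-2$ only if $m\mid k+1$. So $X$ has no walls if $m\nmid k+1$. In this case $e=1$ and $c'_X=2$, and Theorem \ref{thm:2} gives
\[
\Delta^{\mathrm{num}}_E(L)=[0,k/m]\times[0,m],\qquad\Delta_{Y_\bullet}(L)=S(k/m,k/m)\times S(m/3,6m).
\]
\end{ex}

The last example shows that the generality assumption in Theorem \ref{thm:1} cannot be dropped.

\begin{ex}\label{ex:special}
In Example \ref{ex:explicit}, take $k$ even and $m=2$. A Lagrangian fibre has $L^2\cdot A=8$, so $\eps(L;r)\leq\sqrt8$ for all $r$. Hence $\eps(L;r)$ is not maximal for any $r<L^4/64=3k^2/16$. On the very general member of the same component, it is maximal for all $r\geq r_0(2)$.
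\end{ex}

\end{document}
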